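\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hM}{\hat M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\harm}{\mathcal H_{(2)}}
\newcommand{\IH}{I\!H}
\newcommand{\bH}{\overline H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Hodge and signature theorems for manifolds with corners of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Attach a half-infinite cylinder to the boundary of a compact oriented manifold $M$, and call the result $\hM$. Atiyah, Patodi and Singer \cite{APS} showed that its $L^2$ harmonic forms are given by
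\begin{equation}
\harm^k(\hM)\cong\im\big(H^k(M,\partial M)\to H^k(M)\big),
\label{eq:aps}
\end{equation}
and that its $L^2$ signature is the signature $\sigma(M)$. This result, and Cheeger's identification of the $L^2$ cohomology of conical spaces with intersection cohomology \cite{Ch}, have been the models for most later Hodge theorems on noncompact and singular spaces.

The theory is well understood when the end is governed by a single fibre bundle. If the base of the bundle is stretched, the small eigenvalues of the total space are described by the Leray spectral sequence \cite{MM,Dai,Fo}, and their signs add up to Dai's invariant $\tau=\sum\tau_r$. Hausel, Hunsicker and Mazzeo \cite{HHM} identified the $L^2$ harmonic forms of a fibred boundary metric with the image of one intersection cohomology group in another. Hunsicker \cite{Hu}, extending work of Cheeger and Dai \cite{CD}, studied the space $X$ obtained by collapsing the fibres. For the perversity $p$ steps from the middle she found the signature
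\begin{equation}
\sigma_p(X)=\sigma(M)+\sum_{r\ge 2p+2}\tau_r .
\label{eq:hunsicker}
\end{equation}
She asked for a $\tau$-invariant of singular sets with several strata, with the aim of obtaining signature theorems for manifolds with more complicated ends.

For singular spaces of higher depth, Hodge theorems for general perversities were proved in \cite{Bei,HR}, and additivity of the signatures $\sigma_p$ in \cite{FH}. Less is known about ends that open out at infinity. Index and signature formulas for manifolds with corners of codimension two are due to M\"uller \cite{Mu} and to Hassell, Mazzeo and Melrose \cite{HMM}. Ann\'e and Takahashi \cite{AT} studied the spectrum when a part of a manifold shrinks to a cone point. Carron \cite{Ca} computed the $L^2$ harmonic forms of certain QALE spaces, and Kottke and Rochon \cite{KR} treated quasi-fibred boundary metrics of any depth under cohomological vanishing hypotheses. To our knowledge there has been no analogue of \eqref{eq:aps} or \eqref{eq:hunsicker} in arbitrary depth that is free of such hypotheses. We prove both for all manifolds with corners. It turns out that intersection cohomology gives only the leading term of the answer.

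Let $M$ be a compact oriented piecewise linear $n$-manifold with corners, with boundary hypersurfaces $M_i$, $i\in\Lambda$. Thus $M$ is locally a product of an orthant and a Euclidean space, and the walls of the orthant lie in distinct $M_i$. For $\sigma\subset\Lambda$ put $M_\sigma=\bigcap_{i\in\sigma}M_i$, with $M_\emptyset=M$. The cylindrical completion is
\[
\hM=\bigcup_\sigma M_\sigma\times[0,\infty)^\sigma\ \subset\ M\times\R^\Lambda,
\]
with the product metric. A smooth manifold with embedded corners and an exact $b$-metric is bi-Lipschitz equivalent to such a space. Write $x_i$ for the coordinates of $\R^\Lambda$ and put $T=\max(1,\max_i x_i)$. For a number $T\geq1$ let $Y_T$ be the cross section $\{\max_i x_i=T\}$.

The nonempty $\sigma$ with $M_\sigma\neq\emptyset$ are the simplices of a complex $B$. Adding the limits of $x/\sum x_i$ at infinity gives a compactification $X=\hM\cup B$. Every compact oriented triangulated pseudomanifold arises in this way, with $B$ any full subcomplex of lower dimension containing the singular set. To see this, let $x_i$ be the barycentric coordinate of the vertex $i\in B$, divided by the sum of the barycentric coordinates of the vertices outside $B$, and take $M=\{\max x_i\le1\}$. The same argument, applied to the closure in a closed hemisphere, covers every oriented submanifold of $\R^N$ that is a finite union of closed convex polyhedra.

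\begin{definition}
Let $\Gamma$ be the group of monomials $T^{a_0}(\log T)^{a_1}(\log\log T)^{a_2}\cdots$ with finitely many nonzero real exponents, ordered by growth ($\prec$). We call $a_0$ the exponent of the monomial. We modify monomials for small $T$ so that they are positive on $[1,\infty)$. For $w\in\Gamma$, let $\bH^k_w(\hM)$ be the space of closed $k$-forms $u$ with $wu\in L^2$, modulo the closure of the differentials of compactly supported forms. In particular $\bH^k_1(\hM)\cong\harm^k(\hM)$.
\end{definition}

The weights account for complete conformal changes of the metric, such as the cusp metric $T^{-2}g$.

The set $\{\max x_i\le1\}$ is a copy of $M$. Let $V$ be its real cellular cochain complex and $A$ that of its boundary. In Section \ref{sec:orders} we attach an \emph{order} $\ord(a)\in\Gamma$ to every nonzero cochain $a\in A$. It is computed from the cochain complexes of the faces of $M$ by a finite recursion in linear algebra. Our first theorem is a Hodge theorem in these terms.

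\begin{theorem}\label{th:hodge}
Fix $k$ and $w\in\Gamma$. For $a\in A$ put $\theta_a=w\,T^{\deg a-k}\ord(a)$, and define subcomplexes
\[
A_-=\Big\{a:\int^\infty\theta_a^2\,\frac{dT}T<\infty\Big\}\ \subset\
A_+=\Big\{a:\int^\infty\theta_a^{-2}\,\frac{dT}T=\infty\Big\}.
\]
Let $V_\pm\subset V$ consist of the cochains whose boundary values lie in $A_\pm$. Then
\[
\bH^k_w(\hM)\cong\im\big(H^k(V_-)\to H^k(V_+)\big).
\]
For $w=1$ this determines the $L^2$ harmonic forms of $\hM$ in every degree.
\end{theorem}

The exponents of the orders are governed by intersection cohomology. For $\alpha\notin\frac12\Z$, let $\IH_\alpha(X)$ be the intersection cohomology whose local groups along the $b$-simplices of $B$ are truncated to degrees less than $\alpha-(b+1)/2$. The two middle perversities are $\alpha=\frac n2\pm\frac14$.

\begin{theorem}\label{th:ih}
For $\alpha\notin\frac12\Z$, let $V^\alpha\subset V$ consist of the cochains whose boundary value $a$ satisfies $T^{\deg a}\ord(a)\prec T^\alpha$. Then $\IH^k_\alpha(X)\cong\bH^k_{T^{k-\alpha}}(\hM)\cong H^k(V^\alpha)$, naturally in $\alpha$. Moreover
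\begin{equation}
\dim\harm^k(\hM)\ \ge\ \dim\im\big(\IH^k_{k-1/4}(X)\to\IH^k_{k+1/4}(X)\big),
\label{eq:ihbound}
\end{equation}
with equality if no order on $A$ involves a logarithm. There is a $6$-dimensional $M$ for which the inequality is strict.
\end{theorem}

The right side of \eqref{eq:ihbound} is the answer one would predict from \cite{HHM,KR}. So that prediction fails in general, and the logarithms in Theorem \ref{th:hodge} are needed.

The signature theorem is stated in terms of the singular values of $d$ on $Y_T$, that is, the square roots of the eigenvalues of the Laplacian on coexact forms. If $n=2k$ with $k$ even, the singular values in degree $k-1$ are the absolute values of the nonzero eigenvalues of $*d$. In this case, for $w\succeq1$, let $\sigma(\hM,w)$ be the signature of the pairing $\int u\wedge u'$ on $\bH^k_w(\hM)$. For $p\in\frac12\Z$, $p\ge0$, let $\sigma_p(X)$ be the signature of the intersection pairing on $\IH^k_{k-p-1/4}(X)$.

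\begin{theorem}\label{th:signature}
{\rm (a)} There is $\epsilon>0$ such that, for large $T$, the number of singular values of $d$ on $Y_T$ below $\epsilon/T$ is constant. Each of them is comparable to a monomial $\lambda\prec1/T$, of exponent $-r\in\frac12\Z$. For $r>1$, the number with exponent $-r$ on $(j-1)$-forms equals the number of bounded intervals of length $r-1$ in the barcode of $\alpha\mapsto\IH^j_\alpha(X)$.

{\rm (b)} Let $n=2k$ with $k$ even. For $\lambda\in\Gamma$ with $\int^\infty\lambda\,dT<\infty$, let $\tau(\lambda)$ be the sum of the signs of the eigenvalues of $*d$ on $(k-1)$-forms whose size is comparable to $\lambda$. It is independent of $T$ for large $T$, and for every $w\succeq1$
\[
\sigma(\hM,w)=\sigma(M)+\sum_{\lambda\,:\,\int^\infty w^2\lambda\,dT<\infty}\tau(\lambda).
\]

{\rm (c)} Let $\tau_r$ be the sum of the $\tau(\lambda)$ over the integrable $\lambda$ of exponent $-r$. Then $\tau_r=0$ unless $r$ is an integer, and
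\[
\sigma_p(X)=\sigma(M)+\sum_{r\ge2p+2}\tau_r,\qquad \sigma(\hM,1)=\sigma(M)+\sum_{r\ge1}\tau_r .
\]
\end{theorem}

Thus the $L^2$ signature counts those eigenvalues of the cross sections that are integrable along the end. Formula \eqref{eq:hunsicker} holds for every pseudomanifold, with any number of strata, which answers Hunsicker's question. The term $\tau_1$ comes from eigenvalues that are integrable only because of logarithms.

\section{Background}

We write $\lesssim$ and $\asymp$ for inequalities and comparisons whose constants do not depend on $T$ or on the integers $l$ and $N$ used below. For $\gamma\in\Gamma$, the integral $\int_1^T\gamma(s)\,ds/s$ is comparable to an element of $\Gamma$ for large $T$, and we identify it with that element. It is also comparable to $\sum_{2^l\le T}\gamma(2^l)$.

\subsection{Intersection cohomology}

Deligne's complex $P_\alpha$ is built from the constant sheaf on $\hM$ by adding the open simplices of $B$ in order of decreasing dimension. At each step one takes the derived direct image and truncates it, along the new $b$-simplices, to degrees less than $\alpha-(b+1)/2$. Its hypercohomology is $\IH_\alpha(X)$, which is finite dimensional. We use the following facts from \cite{GM}; see \cite[\S\S1.4, 2.1]{BBD} for general perversities.

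\begin{proposition}\label{pr:deligne}
Suppose that a complex of fine sheaves on $X$ resolves $\R$ on $\hM$. Suppose that at each point of each open $b$-simplex its local cohomology vanishes in degrees above $\alpha-(b+1)/2$, and in lower degrees restricts isomorphically to that of the complement of the simplex. Then the complex is quasi-isomorphic to $P_\alpha$. The complexes $P_\alpha$ and $P_{n-\alpha}$ are dual, by the unique pairing that extends the product on $\hM$.
\end{proposition}

\subsection{Geometry of the end}

Each face $M_\sigma$ is a manifold with corners. Let $Q_\sigma$ be a second copy of $\hM_\sigma$, whose coordinates we call $t_i$; one should think of $t_i$ as $\log_2(1+x_i)$. Triangulate $M$ compatibly with its faces. Give $Q_\sigma$ the cell structure obtained from the products of simplices with unit cubes by cutting along all hyperplanes $t_i=t_j$. A cell is the product of a simplex and, for each $l\ge1$, a cell of some dimension $d_l$ in the coordinates that lie in $(l-1,l)$. Give it the weight
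\begin{equation}
\prod_i2^{\lceil t_i\rceil/2}\prod_l2^{-ld_l}.
\label{eq:weight}
\end{equation}
The norm of a cochain is the $\ell^2$ norm of its values multiplied by these weights.

For $N\ge1$, let $C_\sigma(N)$ and $\cA_\sigma(N)$ be the cochain complexes of $\{\max t_i\le N\}$ and $\{\max t_i=N\}$ in $Q_\sigma$. They determine each other in two ways.

First, an element of $\cA_\sigma(N)$ is a compatible system of cochains $a_\upsilon\in C_\upsilon(N)$, indexed by $\upsilon\supsetneq\sigma$. Its norm is comparable to $2^{N/2}\max_{i\notin\sigma}\|a_{\sigma\cup i}\|$.

Second, the shell $\{l-1\le\max t_i\le l\}$ is the mapping cylinder of the cellular map $t_i\mapsto\min(t_i,l-1)$ on $\{\max t_i=l\}$. Write $\kappa$ for pullback by this map; it is uniformly bounded. So an element of $C_\sigma(N)$ is a sequence $u=(c,a_l,h_l)_{1\le l\le N}$, where $c$ is a cochain on $M_\sigma$ and $a_l,h_l\in\cA_\sigma(l)$, with $\deg h_l=\deg u-1$. Putting $a_0=c$, we have
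\begin{equation}
du=(dc,\ da_l,\ a_l-\kappa a_{l-1}-dh_l),\qquad
\|u\|^2=|c|^2+\sum_l\big(\|a_l\|^2+4^{-l}\|h_l\|^2\big).
\label{eq:telescope}
\end{equation}

Put $V_\sigma=C_\sigma(1)$ and $A_\sigma=\cA_\sigma(1)$. We omit the subscript $\sigma=\emptyset$. By descending induction on $\sigma$ we define chain maps $I:\cA_\sigma(N)\to A_\sigma$ and $I:C_\sigma(N)\to V_\sigma$. The first acts on each $a_\upsilon$, and the second is
\begin{equation}
I(c,a_l,h_l)=\Big(c,\ Ia_N,\ \sum_lIh_l\Big).
\label{eq:I}
\end{equation}
The same induction gives $I\kappa=I$, because $\kappa$ extends a sequence of length $N$ by $a_{N+1}=\kappa a_N$ and $h_{N+1}=0$.

\subsection{Orders}\label{sec:orders}

An \emph{order} on a finite dimensional complex assigns $\ord(a)\in\Gamma$ to each nonzero homogeneous $a$. We require that each set $\{\ord\preceq\gamma\}$, with $0$ added, be a subspace in each degree, and that $\ord(da)\preceq\ord(a)/T$. By the normal form for filtered complexes \cite{Ba}, there is a homogeneous basis with two properties. The order of $\sum a_ee$ is the largest of the orders $\gamma_e=\ord(e)$ with $a_e\ne0$. The basis consists of disjoint \emph{pairs} $e$, $e'=de$, and of \emph{isolated} cycles. We put
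\[
|a|_T^2=\sum_e\gamma_e(T)^2a_e^2 .
\]
Conversely, a family of norms $\sum\gamma_i(T)|\ell_i(a)|$, with $\gamma_i\in\Gamma$ and fixed linear forms $\ell_i$, has a growth order on each vector. It is uniformly equivalent to the family $|\cdot|_T$ built from these orders.

\begin{definition}\label{def:ord}
Suppose orders have been defined on $V_\upsilon$ for all $\upsilon\supsetneq\sigma$. On $A_\sigma$ put
\[
\ord(a)=T^{1/2}\max_{i\notin\sigma}\ord(a_{\sigma\cup i}).
\]
Choose a basis of $A_\sigma$ as above, and define elements of $\Gamma$ by
\[
\mu_e=\Big(\int_1^T\gamma_e^2\,\frac{ds}s\Big)^{1/2},\qquad
\rho_e=\Big(\int_1^T\frac{s\,ds}{\gamma_e^{2}}\Big)^{-1/2},\qquad
\pi_e=\operatorname{median}\Big(\rho_e,\ \sqrt{\gamma_e\gamma_{e'}/T},\ \mu_{e'}\Big),
\]
the last one for pairs only. For $u=(c,a,h)\in V_\sigma$, let $v_e=(a-dh)_e$ if $\gamma_e\succ T^{1/2}$, and $v_e=(\kappa c)_e$ otherwise. Put
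\[
S(u)=|c|+\sum_{e\notin dA_\sigma}\mu_e|v_e|+\sum_{de=0}\rho_e|h_e|
+\sum_{\text{pairs}}\big(|v_{e'}|+\pi_e|v_{e'}+h_e|\big).
\]
Then $\ord(u)$ is the growth order of $S(u)+T\,S(du)$.
\end{definition}

Lemma \ref{lem:norm} below shows that this is a norm, and that its order does not depend on the basis. The recursion starts at the closed faces, where $A_\sigma=0$, cycles have order $1$ and other cochains have order $T$. If $M$ has no corners and $w=1$, then $A_-$ and $A_+$ both equal the truncation of $A$ to cohomological degrees below $k$, and Theorem \ref{th:hodge} becomes \eqref{eq:aps}.

All orders have exponent in $\frac12\Z$. This property passes from $\gamma_e$ to $\mu_e$ and $\rho_e$. Since $\gamma_{e'}\preceq\gamma_e/T$, the exponent of $\pi_e$ is that of $\mu_{e'}$, that of $\rho_e$, or zero, according as $\gamma_e\gamma_{e'}/T$ has positive, negative or zero exponent.

\subsection{Hilbert complexes}

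The complexes of forms and cochains that we use are divided into \emph{levels} $l\ge0$. For forms on $\hM$, which we take to be locally in $L^2$ together with their differentials, level $l$ is $\{2^l\le T<2^{l+1}\}$. In \eqref{eq:telescope}, level $0$ is $c$ and level $l$ is $(a_l,h_l)$. Let $\|u\|_l$ be the norm of the part of $u$ at level $l$, and put $[u]_l=\|u\|_l+2^l\|du\|_l$. An operator $P$ is \emph{local of class $r$} if, for some constant $C$,
\[
[Pu]_l\le C\,2^{rl}\sum_{|l'-l|\le C}[u]_{l'} .
\]
Thus $d$ has class $-1$. A \emph{local equivalence} is a chain homotopy equivalence whose maps are local of class $0$ and whose homotopies are local of class $1$.

The space $\bH^k_w$ is defined for cochains as it is for forms, and local equivalences preserve it. Indeed, the maps preserve compact supports and are bounded on cycles in the $w$-weighted norm. If $u$ is a cycle of finite norm and $K$ is a homotopy, then $T^{-1}Ku$ and $dKu$ have finite norm. Cutting off at level $N$ commutes with $d$ up to an operator of norm $O(2^{-N})$ supported near that level. So $dKu$ is a limit of differentials of compactly supported elements.

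For families of finite dimensional complexes indexed by $N$ we use the graph norms $\|u\|+2^N\|du\|$. A family of surjective chain maps is a \emph{reduction} if it is uniformly bounded and has uniformly bounded lifts in these norms, and if each cycle $u$ in the kernel has a primitive in the kernel of norm $\lesssim2^N\|u\|$. Composites of reductions are reductions, and so are their pullbacks along bounded chain maps.

\section{Proof of Theorem \ref{th:hodge}}

We replace forms by cochains on $Q$, replace each cross section by the fixed complex $A$, and then solve a problem in one variable.

\subsection{Preliminary propositions}

\begin{proposition}\label{pr:discrete}
The complex of forms on $\hM$ is locally equivalent to $C(\infty)$.
\end{proposition}
\begin{proof}
Divide $\hM$ into products of simplices and unit cubes in the coordinates $x_i$. The stars of the cells have finitely many isometry types. The de Rham theorem for bounded geometry \cite{Do,GKS} gives a homotopy equivalence between $L^2$ forms and $\ell^2$ cochains. Its maps and homotopies can be taken from the \v Cech--de Rham complex of the cover by stars. They are then bounded in the norm $\|u\|+\|du\|$ and move supports a bounded distance, so they form a local equivalence.

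Next we coarsen the half line. For a function $u$ on the nonnegative integers put $(Pu)_0=u_0$, and let $(Pu)_l$ be the mean of $u$ over $[2^{l-1},2^l)$. Let $P'a$ be the linear interpolation of the values $a_l$, placed at the points $2^l-1$. Both maps preserve constants and the value at $0$, so they extend to chain maps. They are bounded if the $l$-th coarse vertex has weight $2^{l/2}$ and the $l$-th coarse edge has weight $2^{-l/2}$. The formula $K(du)=(1-P'P)u$ defines a homotopy that vanishes at $0$, involves only neighbouring dyadic intervals, and has norm $O(2^l)$ on the $l$-th of them. The same holds for $PP'$. Apply these operators in each variable $x_i$ in turn, extending the maps by the identity and the homotopies by zero on $\{x_i=0\}$. We obtain a local equivalence with the cochains of $Q$ before it is cut along the hyperplanes $t_i=t_j$, with the weights \eqref{eq:weight}.

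The cutting subdivides, separately for each $l$, the cube formed by the coordinates in $(l-1,l)$. By acyclic carriers, choose subdivision equivalences for the finitely many standard cubes, compatibly with faces, and take their tensor products. The maps preserve every $d_l$, and each term of a homotopy changes one $d_l$ by one. By \eqref{eq:weight} they are local of classes $0$ and $1$.
\end{proof}

For a real sequence $x_0,\dots,x_N$ and $\gamma\in\Gamma$, write $\|x\|_\gamma^2=\sum_{l=1}^N\gamma(2^l)^2x_l^2$ and $\Delta x_l=x_l-x_{l-1}$. In the next proposition the monomials $\rho_e$ and $\pi_e$ of Definition \ref{def:ord} are evaluated at $2^N$.

\begin{proposition}\label{pr:line}
{\rm (i)} Put $x_*=x_N$ if $\gamma\succ T^{1/2}$, and $x_*=x_0$ otherwise. Then $\|x-x_*\|_\gamma\lesssim2^N\|\Delta x\|_{\gamma/T}$.

{\rm (ii)} For fixed $x_0$ and $x_N$, we have $\min\|\Delta x\|_{\gamma_e/T}\asymp\rho_e|x_N-x_0|$.

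{\rm (iii)} For fixed $x_0$ and $x_N$ and a pair $e,e'$, we have $\min\big(\|x\|_{\gamma_{e'}}+\|\Delta x\|_{\gamma_e/T}\big)\asymp|x_0|+\pi_e|x_N|$.
\end{proposition}
\begin{proof}
(i) The monomial $\gamma T^{-1/2}$ is eventually monotone. Put $y_i=2^{-i}\gamma(2^i)|\Delta x_i|$. Summing $\Delta x$ from the indicated end gives, in both cases,
\[
\gamma(2^l)|x_l-x_*|\lesssim2^N\sum_i2^{-|l-i|/2}y_i .
\]
Now apply Young's inequality. Part (ii) is the Cauchy--Schwarz inequality with its case of equality.

(iii) The terms with $l=1$ control $|x_0|$, and changing $x_0$ to zero costs $O(|x_0|)$. So take $x_0=0$ and $x_N=1$. Put $m_l=\gamma_{e'}(2^l)^2$, $r_l=4^l\gamma_e(2^l)^{-2}$ and $q_l=(m_l/r_l)^{1/2}$. Since $m_lr_l\lesssim1$, we have $m_l\lesssim q_l$ and $r_lq_l\lesssim1$. The minimum $p_N$ of the sum of the two squared norms satisfies
\begin{equation}
p_l=m_l+\frac{p_{l-1}}{1+r_lp_{l-1}},
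\label{eq:riccati}
\end{equation}
and the right side is increasing in $p_{l-1}$. We must show that $p\asymp\operatorname{median}(\rho_e^2,q,\mu_{e'}^2)$.

Suppose $q\gtrsim1$. Then $q$ is eventually nondecreasing, and the median is $\min(q,\mu_{e'}^2)$. From $p_l\le m_l+p_{l-1}$ we get $p\lesssim\mu_{e'}^2$. If $C$ is large and $p_{l-1}\le Cq_l$, then
\[
p_l\le Cq_l+m_l\Big(1-\frac{C^2}{1+Cr_lq_l}\Big)\le Cq_l ,
\]
so $p\lesssim q$. For the lower bound, $\Delta q$ is eventually zero or comparable to a monomial, so either $\Delta q\lesssim m$ or $m\lesssim\Delta q$. Put $z_l=q_l$ in the first case and $z_l=\sum_{i\le l}m_i$ in the second. In both cases $z\asymp\min(q,\mu_{e'}^2)$ and $\Delta z\lesssim m$. If $\delta$ is small and $p_{l-1}\ge\delta z_{l-1}$, then
\[
p_l\ge m_l+\delta z_{l-1}-\delta^2r_lz_{l-1}^2\ge\delta z_{l-1}+m_l/2\ge\delta z_l .
\]

Suppose now that $q\to0$. The sequence $\tilde p_l=p_l^{-1}+r_{l+1}$ satisfies \eqref{eq:riccati} with $(m_l,r_l)$ replaced by $(r_{l+1},m_l)$. The argument just given yields $\tilde p\asymp\min(q^{-1},\rho_e^{-2})$. Hence $p_{l+1}=m_{l+1}+1/\tilde p_l\asymp\max(q,\rho_e^2)$, which is the median in this case.
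\end{proof}

\subsection{Reduction to a finite complex}

Let $C'_\sigma(N)$ be the complex \eqref{eq:telescope} with each $\cA_\sigma(l)$ replaced by $A_\sigma$ with the norm $|\cdot|_{2^l}$. The maps $\kappa$ between positive levels are now the identity, and we put $a_0=\kappa c$. Formula \eqref{eq:I} defines a chain map $C'_\sigma(N)\to V_\sigma$.

\begin{lemma}\label{lem:norm}
The quotient of the graph norm of $C'_\sigma(N)$ is comparable to $S(u)+T\,S(du)$ at $T=2^N$. With this norm on $V_\sigma$, the map $C'_\sigma(N)\to V_\sigma$ is a reduction.
\end{lemma}
\begin{proof}
Let $\tilde u=(c,a_l,h_l)$ map to $u=(c,a,h)$. Introduce $F_l=h_1+\dots+h_l$ and $b_l=a_l-dF_l$. These are arbitrary sequences subject to $F_0=0$, $F_N=h$, $b_0=\kappa c$ and $b_N=a-dh$. We have
\[
\tilde u=(c,\ b+dF,\ \Delta F),\qquad d\tilde u=(dc,\ db,\ \Delta b).
\]
Let $v=\sum v_ee$ be as in Definition \ref{def:ord}. By Proposition \ref{pr:line}(i), applied to each coordinate, $\sum_l|b_l-v|_{2^l}^2\lesssim4^N\|d\tilde u\|^2$. So the graph norm of $\tilde u$ is comparable to
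\[
\|(c,\ v+dF,\ \Delta F)\|+2^N\|(dc,\ db,\ \Delta b)\| .
\]
The first term involves only $F$ and the second only $b$, and both split into scalar problems. In the first term, a basis vector that is not a boundary contributes $\mu_e|v_e|$. The coordinate $F_e$ of a cycle contributes $\rho_e|h_e|$, by (ii). A pair contributes $|v_{e'}|+\pi_e|v_{e'}+h_e|$, by (iii) with $x=v_{e'}+F_e$. The infimum of the first term is therefore comparable to $S(u)$. The second term is the same expression for $du$, with $b-b_0$ in place of $F$ and $db_0$ in place of $v$. Its infimum is comparable to $2^NS(du)$.

If $\tilde u$ is a cycle in the kernel, then $b=0$ and $F_N=0$. Hence $\tilde u=d(0,F,0)$. This primitive lies in the kernel and has norm $\lesssim2^N\|\tilde u\|$, by (i).
\end{proof}

\begin{lemma}\label{lem:reduction}
For every $\sigma$ the following hold.
\begin{itemize}
\item[\rm(a)] The map $I:\cA_\sigma(N)\to(A_\sigma,|\cdot|_{2^N})$ is a reduction.
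\item[\rm(b)] The map $C_\sigma(\infty)\to C'_\sigma(\infty)$ is a local equivalence.
\item[\rm(c)] The map $C_\sigma(N)\to V_\sigma\times_{A_\sigma}\cA_\sigma(N)$, $u\mapsto(Iu,a_N)$, is a reduction.
\end{itemize}
\end{lemma}
\begin{proof}
We use descending induction, so assume (c) for all $\upsilon\supsetneq\sigma$.

Consider compatible systems $(a_\upsilon)$ with $a_\upsilon\in C_\upsilon(N)$ for $\upsilon$ in some upward closed set and $a_\upsilon\in V_\upsilon$ for the other $\upsilon$. The component $a_\upsilon$ has weight $2^{N|\upsilon\setminus\sigma|/2}$. Removing a minimal $\upsilon$ from the set gives a map which is a pullback of the reduction (c) for $\upsilon$. The map in (a) is a composite of such maps.

Now apply $I$ to all entries of a sequence. This gives the map in (b), and also a map
\begin{equation}
C_\sigma(N)\to C'_\sigma(N)\times_{A_\sigma}\cA_\sigma(N).
\label{eq:termwise}
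\end{equation}
We treat the two together. Solutions of minimal Hilbert norm depend linearly on the data. So by (a), the map $I$ on $\cA_\sigma(l)$ has a bounded linear section, and its kernel has a contracting homotopy of norm $O(2^l)$, both in the graph norm.

The kernel of either of our maps is the shifted cone of $(a_l)\mapsto(a_l-\kappa a_{l-1})$, acting between products of the kernels of $I$. Let $k_0$ apply the contractions entry by entry, with a minus sign on the $h_l$. Then $dk_0+k_0d=1+E$, where $E$ has class $0$, commutes with $d$, and sends the $a$-entries to the $h$-entries. Hence $E^2=0$, and $k=k_0(1-E)$ is a contraction of the kernel of class $1$. If $s$ is the entrywise section, then $s-k(ds-sd)$ is a section that commutes with $d$ and has class $0$. This proves (b).

On levels at most $N$, a chain map $P$ of class $0$ satisfies $\|Pu\|\lesssim\|u\|+2^N\|du\|$ and $\|dPu\|\lesssim\|du\|$. So \eqref{eq:termwise} is a reduction. Composing it with the pullback of the reduction in Lemma \ref{lem:norm} gives (c).
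\end{proof}

\subsection{The calculation on the end}

By Proposition \ref{pr:discrete} and Lemma \ref{lem:reduction}(b), there is a local equivalence $J$ from $C'(\infty)$ to the forms on $\hM$. It remains to compute $\bH^k_w$ for $C'(\infty)$. Regard $V$ as the subcomplex on which $a_l$ is constant for $l\ge1$ and $h_l=0$ for $l\ge2$. The elements of $V^k$ of finite $w$-norm are exactly those of $V^k_-$. So we have a map
\begin{equation}
H^k(V_-)\to\bH^k_w .
\label{eq:onto}
\end{equation}

We first show that cycles with $h_l=0$ for large $l$ are dense among the cycles of degree $k$ and finite norm. The equation for a cycle is $\Delta a_l=dh_l$. The coordinates of $h_l$ along cycles are unconstrained, and can be truncated. For a pair with $\deg e'=k$, the sequence $x_l=(a_l)_{e'}$ satisfies $(h_l)_e=\Delta x_l$, and its norm is $\|x\|_{w\gamma_{e'}}+\|\Delta x\|_{w\gamma_e/T}$. We approximate it by eventually constant sequences, keeping $x_0$. By truncating its values we may assume that $x$ is bounded. If $e'\in A_-$, we stop $x$ at a large index. If $e'\notin A_-$, then $\liminf|x_l|=0$. The sequences $\operatorname{sgn}(x)\max(|x|-\delta,0)$ converge to $x$ as $\delta\to0$. They vanish infinitely often, and we stop them at a late zero.

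If $h_l=0$ for large $l$, subtracting $d(0,F_l-F_\infty,0)$ makes $h_l=0$ for all $l\ge2$. The cochain $(0,F_l-F_\infty,0)$ has finite support. So \eqref{eq:onto} has dense image, and it is onto because its source is finite dimensional.

It remains to show that a cycle $u\in V^k_-$ vanishes in $\bH^k_w$ exactly when $u\in dV_+$. Suppose $u=du'$ with $u'\in V_+$. Each basis vector $e$ occurring in the boundary value of $u'$ has $e\in A_+$ and $de\in A_-$. Since $\sum_l\theta_e(2^l)^{-2}=\infty$ and $\theta_e=w\gamma_e/T$, there are finitely supported sequences $0\le\chi\le1$, equal to $1$ on longer and longer initial intervals, with $\|\Delta\chi\|_{w\gamma_e/T}\to0$. Multiply the $e$-coordinate of $a_l$ in $u'$ by $\chi_l$. This gives finitely supported cochains whose differentials tend to $u$.

Conversely, suppose that $du'\to u$ along a sequence of finitely supported $u'=(c,a_l,h_l)$. As above we may assume $h_l=0$ for $l\ge2$. The elements $(c,a_1,h_1)\in V$ then have differentials tending to $u$. For $e\notin A_+$, the Cauchy--Schwarz inequality gives
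\[
|(a_1)_e|^2\le\sum_{l\ge2}\theta_e(2^l)^{-2}\ \sum_{l\ge2}\theta_e(2^l)^2(\Delta a_l)_e^2\longrightarrow0 .
\]
So $u$ lies in the closure of the finite dimensional space $dV_+$. This proves Theorem \ref{th:hodge}.\qed

\section{Proof of Theorem \ref{th:ih}}

\subsection{Poincar\'e lemma}

Let $\cW_\alpha$ be the complex of sheaves on $X$ whose sections in degree $j$ are the forms $u$ on $\hM$ for which $T^{j-\alpha}u$ and $T^{j+1-\alpha}du$ are in $L^2$ locally on $X$. These sheaves are fine, because a Lipschitz function of $x/\sum x_i$ has gradient $O(1/T)$. The proof of the next lemma follows the warped product calculations of \cite{Ch,Zu}. Weighted complexes of this kind are used in the same way in \cite{HHM,KR}.

\begin{lemma}\label{lem:poincare}
For $\alpha\notin\frac12\Z$, the complex $\cW_\alpha$ is quasi-isomorphic to $P_\alpha$.
\end{lemma}
\begin{proof}
We verify Proposition \ref{pr:deligne} at a point of an open $b$-simplex $\sigma$. Put $Z=\hM_\sigma$, with radial function $T'$, and $\alpha'=\alpha-(b+1)/2$. By induction on dimension, the complex $\cW_{\alpha'}(Z)$ of global sections has finite dimensional cohomology, so its differential has closed range.

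Write $(x_i)_{i\in\sigma}=sy$ with $y\in\sigma$. Our point has a basis of neighbourhoods that meet $\hM$ in the sets $\{y\in D,\ z\in Z,\ s>LT'(z)\}$, with $D$ a small ball and $L$ large. On such a set $T\asymp s$, and the metric is comparable to $ds^2+s^2dy^2+g_Z$. The $L^2$ Poincar\'e homotopy of $D$ is bounded for our weights and removes the variable $y$. We are left with $j$-forms $u=u_0+\frac{ds}s\wedge u_1$ on $\{s>LT'\}$, with squared norm
\[
\iint\big(s^{2(j-\alpha')}|u_0|^2+s^{2(j-1-\alpha')}|u_1|^2\big)\,dz\,\frac{ds}s .
\]
Let $P$ be pullback from $Z$. Let $Ru$ and $Ku$ be the averages, over $\xi\in[2L,3L]$, of the pullback of $u$ by $z\mapsto(\xi T'(z),z)$ and of $\int_{\xi T'}^su_1\,ds/s$. Then $R$ is a bounded chain map to $\cW_{\alpha'}(Z)$, and
\[
RP=1,\qquad 1-PR=dK+Kd .
\]
The map $P$ is bounded on $j$-forms for $j<\alpha'$. By Hardy's inequality, $K$ is bounded for $j<\alpha'+1$. So $R$ is an isomorphism on cohomology in degrees below $\alpha'$. On each set $\{s<L'T'\}$, both $P$ and $K$ are bounded in all degrees, and these sets exhaust the complement of the simplex. So $R$ also identifies the cohomology of that complement with the cohomology of $\cW_{\alpha'}(Z)$. This gives the required isomorphism in low degrees.

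Let $u$ be closed of degree $j>\alpha'$. If $j>\alpha'+1$, then $-\int_s^\infty u_1\,ds/s$ is a primitive, and it has finite norm by Hardy's inequality. If $j<\alpha'+1$, fix $s$ and take a cutoff $\chi$ on $Z$ that equals $1$ for $T'<s/4L$, vanishes for $T'>s/2L$, and has $|d\chi|\lesssim1/s$. Then
\[
\chi Ru+d_Z\big(\chi\,Ku(s)\big)=\chi\,u_0(s)+d\chi\wedge Ku(s).
\]
The norm of the right side with weight $T'^{\,j-\alpha'}$ is $\lesssim s^{j-\alpha'}\|u_0(s)\|+s^{j-1-\alpha'}\|Ku(s)\|$, which tends to zero along a sequence $s\to\infty$. Since the range of $d$ is closed, $Ru=dv$ in $\cW_{\alpha'}(Z)$. Then $u=d(Pv+Ku)$.
\end{proof}

So the global sections of $\cW_\alpha$ have finite dimensional cohomology and closed range. Compactly supported forms are dense among them. Hence $\IH^k_\alpha(X)\cong\bH^k_{T^{k-\alpha}}(\hM)$. For this weight $V_-=V_+=V^\alpha$, because all orders have exponent in $\frac12\Z$. This proves the first assertion of Theorem \ref{th:ih}.

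For $w=1$ we have $V^{k-1/4}\subset V_-\subset V_+\subset V^{k+1/4}$, and the outer inclusions are equalities if no order involves a logarithm. This gives \eqref{eq:ihbound} and the case of equality. It also shows that the inequality is strict whenever $\bH^k_{T^{1/4}}\to\bH^k_1$ fails to be onto.

\subsection{An example}

For $s\ge3$, join two large cubes by two unit cubes to form the solid torus
\[
\big([0,s]^2\times([-s,0]\cup[1,s+1])\big)\ \cup\ \big(([0,1]^2\cup[s-1,s]^2)\times[0,1]\big),
\]
and let $\Sigma_s$ be its boundary. Put $Z_s=\Sigma_s\times\Sigma_s\times\partial[0,s]^2$. The set $Z=\{(t,y):y\in Z_{3+|t|}\}$ is a $6$-manifold and a finite union of closed convex polyhedra. So it is bi-Lipschitz equivalent to some $\hM$, with $T\asymp s$.

Let $\delta$ be the distance to the neck $[0,1]^3$. Define $\varphi:\Sigma_s\to\R/\Z$ by
\[
\varphi=\pm\tfrac12\min\Big(1,\frac{\log(1+\delta)}{\log(s/2)}\Big),
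\]
with opposite signs on the two large cubes. Including the derivative in $s$, we have $|d\varphi|\lesssim1/((1+\delta)\log s)$, so $\int_{\Sigma_s}|d\varphi|^2\lesssim1/\log s$. Let $\vartheta$ be the angle on the square $\partial[0,s]^2$, and let $u=d\varphi_1\wedge d\varphi_2\wedge d\vartheta$. Then $\int_{Z_s}|u|^2\lesssim1/(s\log^2s)$, so $u$ is a closed $L^2$ form on $Z$.

The Biot--Savart form of a core curve of the solid torus restricts to a closed $1$-form $\psi$ on $\Sigma_s$, with $\int d\varphi\wedge\psi=\pm1$ and $\int|\psi|^2\lesssim\log s$. Thus $\psi_1\wedge\psi_2$ has squared norm $\lesssim s\log^2s$ on $Z_s$, and its pairing with $u$ is a nonzero constant. Hence every form $u'$ cohomologous to $u$ satisfies $\int_{Z_s}|u'|^2\gtrsim1/(s\log^2s)$ for almost every $s$, and $T^{1/4}u'\notin L^2$. The map $\bH^3_{T^{1/4}}\to\bH^3_1$ is not onto, which completes the proof of Theorem \ref{th:ih}.\qed

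\section{Intersection pairings and Novikov additivity}

In this section $n=2k$ with $k$ even, and $w\succeq1$. For a pair $e,e'$ in the basis of $A$ with $\deg e=k-1$, put
\[
\beta_e=J(0,e,0),\qquad\omega_e=d\beta_e ,
\]
where $(0,e,0)\in V\subset C'(\infty)$. Since $J$ is local, $\|\beta_e\|_l\lesssim\gamma_e(2^l)$ and $\|\omega_e\|_l\lesssim\gamma_{e'}(2^l)$. Let $E_w$ be the set of those $e$ for which $\int^\infty w^2\gamma_{e'}^2\,dT/T<\infty$. The next lemma is a form of Novikov's additivity argument; compare \cite[\S4]{Hu}.

\begin{lemma}\label{lem:novikov}
The difference $\sigma(\hM,w)-\sigma(M)$ is the signature of the matrix $G_{ef}=\int_{\hM}\omega_e\wedge\omega_f$, where $e,f\in E_w$.
\end{lemma}
\begin{proof}
The signature of a symmetric form on a finite dimensional space is the sum of its signatures on a subspace $U$ and on $U^\perp$. Let $U\subset\bH^k_w$ be the image of compactly supported cohomology. The signature on $U$ is $\sigma(M)$. By Poincar\'e duality, $U^\perp$ is the kernel of the map to $H^k(\hM)\cong H^k(V)$. Since \eqref{eq:onto} is onto, this kernel is spanned by the forms $dJ(0,e,0)$ for the basis vectors $e$ of degree $k-1$ with $de\in A_-$. If $de=0$, this form is compactly supported and pairs trivially with $U^\perp$. The other forms are the $\omega_e$ with $e\in E_w$.
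\end{proof}

\section{Signature of the end}

For each pair $e,e'$, in any degree, define
\[
\nu_e=T\gamma_{e'}/\gamma_e\preceq1,\qquad q_e=\gamma_e\gamma_{e'}/T,\qquad\text{so that}\quad\gamma_{e'}^2=\nu_eq_e .
\]
In this section $A$ carries the norm $\|a\|=T^{-1/2}|a|_T$. The singular values of $d$ on $A$ are the numbers $\nu_e/T$.

\subsection{Small eigenvalues}

Scaling the coordinates $x_i$ identifies the part of $\hM$ within a fixed number of levels of $\log_2T$ with the product of $Y_T$ and an interval of length $\asymp T$. This identification is uniformly bi-Lipschitz. On this product, pullback from $Y_T$ and radial averaging are inverse up to the homotopy given by radial integration. On the same levels of $C'(\infty)$, constant extension from $A$ and evaluation at one level are inverse up to the homotopy given by partial sums of the $h_l$. Both homotopies have norm $O(T)$.

Each use of $J$, of its homotopy inverse or of their homotopies loses only a bounded number of levels. So for large $T$, composition gives chain maps
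\[
\iota:A\to L^2\Omega(Y_T),\qquad \iota':L^2\Omega(Y_T)\to A,
\]
which are uniformly bounded in the norms $\|u\|+T\|du\|$, and are inverse up to homotopies of norm $O(T)$. The form $\iota(a)$ is the radial average of $J(0,a,0)$ over $[T,2T]$.

Write $\langle u\rangle$ for the distance from $u$ to the cycles, which is the least norm of a primitive of $du$. If $d\phi=d\iota u$, then $du=d(\iota'\phi+Kdu)$, where $K$ is the homotopy. Hence
\begin{equation}
\langle u\rangle\lesssim\langle \iota u\rangle+T\|du\|,\qquad\|d\iota u\|\lesssim\|du\|,
\label{eq:minmax}
\end{equation}
and the same holds for $\iota'$. On a subspace where $\|du\|\le\epsilon\langle u\rangle/T$ with $\epsilon$ small, the term $T\|du\|$ can be absorbed. Apply the min-max principle in both directions. For large $T$, the singular values on $Y_T$ below $\epsilon/T$ then correspond to the pairs with $\nu_e\prec1$, and are comparable to $\nu_e/T$.

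For each pair, $(0,e,0)$ and its differential span a direct summand of $V$, compatibly with the filtration $V^\alpha$. If $\nu_e/T$ has exponent $-r$, this summand has nonzero cohomology for $\alpha$ in an interval of length $r-1$. The complementary summand is spanned by the cochains that vanish on the boundary and by the $(0,e,0)$ with $e$ isolated. Its differential takes values in every $V^\alpha$, so it contributes no bounded interval. With Theorem \ref{th:ih}, this proves Theorem \ref{th:signature}(a).

\subsection{The linking form}

Now let $n=2k$ with $k$ even, and consider only pairs with $\deg e=k-1$. Orient $Y_T$ as a boundary, and define the symmetric matrix
\[
G_{ef}(T)=\int_{Y_T}\iota(e)\wedge d\iota(f).
\]
The Cauchy--Schwarz inequality gives $|G_{ef}(T)|\lesssim\gamma_e\gamma_{f'}/T$. By symmetry,
\begin{equation}
|G_{ef}(T)|\lesssim\sqrt{q_eq_f}\ \min(\nu_e/\nu_f,\ \nu_f/\nu_e)^{1/2}.
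\label{eq:cs}
\end{equation}
We also have
\begin{equation}
G_{ef}(T)=\int_{\{\max x_i\le T\}}\omega_e\wedge\omega_f+O(\gamma_{e'}\gamma_{f'}).
\label{eq:stokes}
\end{equation}
To see this, let $K$ be radial integration on the shell between $Y_T$ and $Y_{2T}$, and let $\chi$ increase from $0$ to $1$ across the shell. The form $\beta_e-\chi K\omega_e-d(\chi K\beta_e)$ equals $\beta_e$ near $Y_T$ and the pullback of $\iota(e)$ near $Y_{2T}$. Its differential has norm $\lesssim\gamma_{e'}$ on the shell. Now apply Stokes' theorem.

\begin{lemma}\label{lem:block}
Fix $\nu\prec1$. For large $T$, the matrix $G_{ef}(T)/\sqrt{q_eq_f}$, indexed by the pairs with $\nu_e=\nu_f=\nu$, has uniformly bounded inverse. Its signature is the sum of the signs of the eigenvalues of $*d$ of size comparable to $\nu/T$.
\end{lemma}
\begin{proof}
Let $U_\nu$, $U_{\preceq\nu}$ and $U_{\prec\nu}$ be spanned by the $e$ with $\nu_e=\nu$, $\nu_e\preceq\nu$ and $\nu_e\prec\nu$. Let $\Pi_\nu$, $\Pi_{\preceq\nu}$ and $\Pi_{\prec\nu}$ be the corresponding spectral projections on coexact $(k-1)$-forms of $Y_T$. For $u\in U_{\preceq\nu}$, let $\phi$ be the coexact part of $\iota u$. By \eqref{eq:minmax}, $\|\phi\|\asymp\|u\|$ and $\|d\phi\|\lesssim\nu\|u\|/T$. Hence $\|\phi-\Pi_{\preceq\nu}\phi\|=o(\|u\|)$.

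Counting dimensions, $u\mapsto\Pi_{\preceq\nu}\phi$ is an isomorphism onto the range of $\Pi_{\preceq\nu}$, with uniform bounds. For $u\in U_{\prec\nu}$ we have $\|\Pi_\nu\phi\|=o(\|u\|)$. So $u\mapsto\Pi_\nu\phi$ is a uniform isomorphism from $U_\nu$ onto the range of $\Pi_\nu$. For $u\in U_\nu$,
\[
\int\phi\wedge d\phi=\int\Pi_\nu\phi\wedge d\Pi_\nu\phi+o(\nu\|u\|^2/T).
\]
Indeed, the eigenvalues in the range of $\Pi_{\prec\nu}$ are $o(\nu/T)$, and the larger ones contribute at most $\|\phi-\Pi_{\preceq\nu}\phi\|\,\|d\phi\|$. So the form $(T/\nu)\int\phi\wedge d\phi$ is uniformly nondegenerate on $U_\nu$ and has the stated signature. Its matrix in the orthonormal basis $T^{1/2}e/\gamma_e$ is the one in the statement.
\end{proof}

Call $(\nu_e,q_e)$ the \emph{type} of $e$.

\begin{lemma}\label{lem:types}
Suppose $\int^\infty\nu\,dT/T<\infty$. For every $q$, the block of $G(T)$ between the types $(\nu,q)$ and $(\nu,1/q)$ converges to an invertible matrix. The limit for $q=1$ has signature $\tau(\nu/T)$.
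\end{lemma}
\begin{proof}
Let $\nu_e=\nu_f=\nu$ and $g=\sqrt{q_eq_f}$, so that $\gamma_{e'}\gamma_{f'}=\nu g$. By \eqref{eq:stokes}, $G_{ef}(T)$ varies by $O(\nu g)$ on each dyadic interval. If $g\succ1$, summing from the start gives $G_{ef}(T)=o(g)$. If $g\prec1$, then $G_{ef}(T)\to0$ by \eqref{eq:cs}, and summing from infinity gives $G_{ef}(T)=o(g)$ again. If $g=1$, then $G_{ef}(T)$ converges.

So the matrix of Lemma \ref{lem:block} converges, and the entries of the limit vanish unless $q_eq_f=1$. The limit is invertible by that lemma. The blocks with $q\ne1$ form hyperbolic summands, which have signature zero.
\end{proof}

In particular $\tau(\nu/T)$ does not depend on $T$ for large $T$.

\begin{proof}[Proof of Theorem \ref{th:signature}, parts {\rm (b)} and {\rm (c)}]
We compute the signature of the matrix $G$ of Lemma \ref{lem:novikov}. By \eqref{eq:stokes}, it is the limit of $G(T)$ on $E_w$. Split $E_w$ into $E^-$, $E^0$ and $E^+$, according as $q_e\prec1$, $q_e=1$ or $q_e\succ1$. By \eqref{eq:cs}, $G$ vanishes on $E^-\times(E^-\cup E^0)$, and it vanishes between different types in $E^0$. The set $E^0$ consists of all pairs of type $(\nu,1)$ with $\int^\infty w^2\nu\,dT/T<\infty$. By Lemma \ref{lem:types}, the signature of $G$ on the span of $E^-\cup E^0$ is therefore the sum in Theorem \ref{th:signature}(b).

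Let $e\in E^+$ have type $(\nu,q)$. Then $\nu\prec\gamma_{e'}^2$, so Lemma \ref{lem:types} applies to $\nu$, and all pairs of type $(\nu,1/q)$ belong to $E^-$. Let $W$ be the span of these pairs, as $e$ runs through $E^+$. It is isotropic. By \eqref{eq:cs}, the block of $G$ between the types $(\nu,q)$ and $(\tilde\nu,1/\tilde q)$ vanishes unless $q\succ\tilde q$ or $(\nu,q)=(\tilde\nu,\tilde q)$. So the pairing of the span of $E^+$ with $W$ is block triangular, with invertible diagonal blocks. It follows that $W^\perp$ is the span of $E^-\cup E^0$. Restriction to the orthogonal complement of an isotropic subspace does not change the signature, so (b) is proved.

A pair of type $(\nu,1)$ has $\nu=\gamma_{e'}^2$, whose exponent is an integer. Hence $\tau(\lambda)=0$ unless $\lambda$ has integer exponent. The wedge product pairs $\cW_\alpha$ with $\cW_{n-\alpha}$, and Stokes' formula holds for this pairing by the usual cutoffs in $T$. By Proposition \ref{pr:deligne} and Lemma \ref{lem:poincare}, it induces the intersection pairing. Thus $\sigma_p(X)=\sigma(\hM,T^{p+1/4})$. For this weight and an integer $r$, the condition in (b) reads $r>2p+\frac32$, that is, $r\ge2p+2$. For $w=1$ it holds for every integrable $\lambda$. This proves (c).
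\end{proof}

\section{Further work}

The spaces $\hM$ are piecewise linear counterparts of the quasi-fibred boundary manifolds of \cite{KR}. We expect every such manifold to be bi-Lipschitz equivalent to some $\hM$, in which case the theorems above would apply to it unchanged. We have not proved this comparison.

The exponents of the orders have an intrinsic description by perverse truncation. The powers of the logarithms are at present known only through the recursion of Definition \ref{def:ord}. They resemble the iterated weight filtration of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}, which also governs iterated logarithms in an asymptotic problem. A similar characterization here would give a sheaf theoretic formula for the term $\tau_1$, and so for the whole $L^2$ signature.

\end{document}
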